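\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\newtheorem{thm}{Theorem}
\newtheorem{restated}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{fact}{Fact}[section]
\newtheorem{rmk}{Remark}[section]
\newcommand{\all}{\forall^{*}}

\title{A short reduction of Podewski's conjecture\\ to the ordered case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Krupi\'nski, Tanovi\'c and Wagner proved that a minimal field is
algebraically closed unless it defines a non-trivial partial order. We
give a short elementary proof, which uses no types, elementary
extensions or pre-geometries. We also derive their theorems that almost
linear minimal groups are torsion, and that almost linear minimal fields
do not exist, from one observation on periodic points.
\end{abstract}

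An infinite structure $M$ is called {\em minimal} if its only definable
subsets are the finite and the co-finite ones. Throughout, parameters are
allowed, and groups and fields may carry additional structure. Podewski
\cite{Po} conjectured that all minimal fields are algebraically closed.
This is a theorem of Wagner \cite{W} in positive characteristic, of
Koenigsmann for large fields (see \cite[Section 6.2]{BF}), and of Conant,
Freitag, Terry and Ye \cite{CFTY} for bounded fields. To our knowledge
the general case is open.

Following Krupi\'nski, Tanovi\'c and Wagner \cite{KTW}, call $M$
{\em unordered} if every definable strict partial order on $M$ can be
defined from equality alone. Such an order has no infinite chain, since
it is preserved by the transposition of any two elements outside the
finite set of parameters defining it. The main theorem of \cite{KTW}
reduces the conjecture to the ordered case:

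\begin{thm}\label{main}
If a minimal field is unordered, then it is algebraically closed.
\end{thm}

The original proof takes place in a monster model. It compares the heir
and the coheir of the generic type, shows that non-genericity gives a
closure operator and then a pre-geometry, and applies an argument of
Wheeler \cite{Wh} to a Morley sequence. The last step can be replaced by
\cite[Theorem 1.13]{HLS}; both routes extend to generically stable
regular fields \cite{GK}.

Our proof, in Sections \ref{S1} and \ref{S2}, deals only with finite and
co-finite subsets of the field $K$ itself. Since a non-constant
polynomial omits only finitely many values, an extension $L$ of degree
$n>1$ yields an explicit map $L\setminus K\to K^{n-1}$ with finite
fibres. An induction, whose step is an interchange of quantifiers, shows
that no such map exists if $K$ is unordered. The only outside result
needed is the Cayley--Hamilton theorem; in particular, we need not show
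first that $K$ is perfect.

In Section \ref{S3} we give short proofs of Theorems 2 and 3 of
\cite{KTW} as well. Call a minimal structure {\em almost linear} if it
defines a strict partial order with an infinite chain whose
incomparability relation is transitive on a co-finite set. By
compactness, this agrees with \cite[Definition 1]{KTW}.

\begin{thm}\label{groups}
For every almost linear minimal group $G$ there is a prime $p$ such that
$G$ is an elementary abelian $p$-group or a direct sum of finitely many
Pr\"ufer $p$-groups.
\end{thm}

\begin{thm}\label{fields}
No minimal field is almost linear.
\end{thm}

We do not revisit the finer classification of these groups as valued
groups given in \cite{KTW}.

\section{The co-finite quantifier}\label{S1}

Let $K$ be a minimal field. We write $\all x$ for ``for all but finitely
many $x\in K$''. A definable set $D\subseteq K$ is co-finite if and only
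if $D+D=K$. Indeed, if $D$ is co-finite it meets $a-D$ for every $a$, and
otherwise $D$ and $D+D$ are finite. Hence {\em applying $\all x$ to a
definable condition gives a definable condition}. This observation is due
to Pillay (see \cite{KTW}, and \cite{GK} for the form used here).

For a tuple $\bar y=(y_1,\dots,y_k)$, the phrase ``for almost all
$\bar y$'' and the symbol $\all\bar y$ stand for the iterated quantifier
$\all y_1\cdots\all y_k$. If each of finitely many conditions holds for
almost all $\bar y$, then so does their conjunction, which in particular
has a solution.

The first lemma is the part we need of Tanovi\'c's dichotomy for minimal
structures \cite{T}; see also \cite{PT}. The order is obtained from
inclusion between definable sets, as in \cite{KTW}.

\begin{lem}\label{swap}
If $K$ is unordered, then for every formula $\phi(x,\bar y)$
$$\all x\,\all\bar y\ \phi(x,\bar y)\quad\text{implies}\quad
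\all\bar y\,\all x\ \phi(x,\bar y).$$
\end{lem}

\begin{proof}
We can move $\all x$ past one variable at a time, treating the outer
variables as parameters and absorbing the inner quantifiers into $\phi$.
So let $y$ be a single variable, and put
$$C=\{x:\all y\ \phi(x,y)\},\qquad S_y=\{x\in C:\phi(x,y)\}.$$
By hypothesis $C$ is infinite, and by definition any finite subset of $C$
lies in $S_y$ for almost all $y$. Suppose the conclusion fails. By
minimality, $\phi(K,y)$ is then co-finite for only finitely many $y$, and
finite for all others. Thus almost all $S_y$ are finite, and every finite
$S_y$ is properly contained in a finite $S_z$. So $S_y\subsetneq S_z$
defines a strict partial order on $K$ with an infinite chain, a
contradiction.
\end{proof}

The second lemma takes the place of dimension theory.

\begin{lem}\label{fibres}
Suppose $K$ is unordered. Let $X\subseteq K^m$ and $f,g:X\to K^k$ be
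definable. If all fibres of $f$ are finite, then $g^{-1}(\bar a)$ is
finite for almost all $\bar a\in K^k$.
\end{lem}

\begin{proof}
We use induction on $k$. For $k=0$ the set $X$ is finite. Let $k>0$, and
write $f=(f_1,\dots,f_k)$ and $g=(g_1,\dots,g_k)$.

Fix $j\le k$. For any $c\in K$, the $k-1$ components of $f$ other than
$f_j$ form a map with finite fibres on $f_j^{-1}(c)$. By induction, for
almost all $(a_1,\dots,a_{k-1})$ only finitely many $x\in f_j^{-1}(c)$
satisfy $g_i(x)=a_i$ for all $i<k$. Almost every $a_k$ then differs from
$g_k(x)$ for all these $x$. Therefore
$$\forall c\ \all\bar a\quad c\notin f_j(g^{-1}(\bar a)).$$
Lemma \ref{swap} gives
$$\all\bar a\ \all c\quad c\notin f_j(g^{-1}(\bar a)),$$
which says that $f_j(g^{-1}(\bar a))$ is finite for almost all $\bar a$.

For almost all $\bar a$ this holds for every $j$ at once. Then
$f(g^{-1}(\bar a))$ is finite, and hence so is $g^{-1}(\bar a)$.
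\end{proof}

\section{The unordered case}\label{S2}

The idea of passing from an element of a finite extension to the
coefficients of its polynomial comes from Wheeler's argument
\cite{Wh,KTW}; compare also \cite{PP}. We forget the constant coefficient,
and recover it up to finitely many choices as an omitted value of a
polynomial. Omitted values also figure in the work on large fields
\cite{BF,Ko}.

\begin{restated}
If a minimal field is unordered, then it is algebraically closed.
\end{restated}

\begin{proof}
Suppose the minimal unordered field $K$ has an extension $L$ of finite
degree $n>1$. Identify $L$ with $K^n$ using a basis whose last element is
$1$, and put $X=L\setminus K$. For $\beta\in X$ let
$$\det(T-\beta)=T^n+c_{n-1}(\beta)T^{n-1}+\dots+c_1(\beta)T+c_0(\beta)$$
be the characteristic polynomial of multiplication by $\beta$ on $L$. The
$c_i$ are polynomials over $K$ in the coordinates of $\beta$, so
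$$f=(c_1,\dots,c_{n-1}):X\to K^{n-1}$$
is definable.

We claim that $f$ has finite fibres. Given $\bar d\in K^{n-1}$, put
$$P(T)=T^n+d_{n-1}T^{n-1}+\dots+d_1T.$$
The definable set $P(K)$ is infinite, so $E=K\setminus P(K)$ is finite.
Let $f(\beta)=\bar d$. For every $t\in K$ the element $t-\beta$ is
invertible in $L$, whence
$$P(t)+c_0(\beta)=\det(t-\beta)\ne0.$$
Thus $-c_0(\beta)\in E$. By Cayley--Hamilton, $P(\beta)=-c_0(\beta)$. So
$\beta$ is a root of one of the finitely many polynomials $P-e$ with
$e\in E$, and the claim follows.

Now let $g:X\to K^{n-1}$ be the projection to the first $n-1$
coordinates. Its fibre over any $\bar a\ne\bar0$ is a coset of $K$, hence
infinite. As almost all $\bar a$ are non-zero, this contradicts Lemma
\ref{fibres}.
\end{proof}

\begin{rmk}
In \cite{KTW} the theorem is also stated for {\em symmetric} minimal
fields. Symmetry says precisely that $\all x$ and $\all y$ commute. Since
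we used unorderedness only to obtain this in Lemma \ref{swap}, the same
proof gives that formulation.
\end{rmk}

\section{Almost linear groups and fields}\label{S3}

This section is independent of the previous two. Let $M$ be an almost
linear minimal structure with order $<$. Write $x\sim y$ if neither $x<y$
nor $y<x$, and fix a co-finite set $C$ on which $\sim$ is transitive, and
so an equivalence relation. Each class in $C$ is definable and contains
at most one point of an infinite chain. It is therefore not co-finite,
and must be finite.

Part (2) of the next lemma isolates an argument which \cite{KTW} applies
to multiplication by a prime. Part (1) replaces the analysis of linear
combinations of elements below a generic carried out there.

\begin{lem}\label{periodic}
Let $\sigma:M\to M$ be definable.
\begin{enumerate}
\item[(1)] If $\sigma$ has infinitely many periodic points, then
$\sigma(x)\sim x$ for almost all $x$.
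\item[(2)] If $\sigma(x)\sim x$ for almost all $x$, then there is no
sequence $(a_i:i<\omega)$ of distinct elements with
$\sigma(a_{i+1})=a_i$ for all $i$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By minimality, one of the conditions $\sigma(x)<x$, $\sigma(x)>x$,
$\sigma(x)\sim x$ holds everywhere outside a finite set. There are
infinitely many disjoint cycles, so some cycle avoids this set. Going
round it excludes the first two conditions.

(2) For all large $i$ we would have $a_i\in C$ and $a_i\sim a_{i+1}$,
giving an infinite class.
\end{proof}

We shall use Reineke's theorem.

\begin{fact}[\cite{R}]\label{reineke}
A minimal group is abelian. Either it has prime exponent, or it is
divisible and has finitely many elements of each finite order.
\end{fact}

\begin{restated}
For every almost linear minimal group $G$ there is a prime $p$ such that
$G$ is an elementary abelian $p$-group or a direct sum of finitely many
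Pr\"ufer $p$-groups.
\end{restated}

\begin{proof}
We may assume that the second case of Fact \ref{reineke} holds. Let
$a\in G$. The maps $x\mapsto-x$ and $x\mapsto a-x$ are their own
inverses, so Lemma \ref{periodic}(1) gives
$$x+a=a-(-x)\sim-x\sim x$$
for almost all $x$. For almost all $x$ these elements lie in $C$, so
$x+a\sim x$. By Lemma \ref{periodic}(2) the elements $a_i=-ia$ are not
all distinct. Hence $G$ is a torsion group.

Choose $a_0$ of prime order $p$, and inductively $a_{i+1}$ with
$pa_{i+1}=a_i$. The $a_i$ are distinct, as $a_i$ has order $p^{i+1}$. By
Lemma \ref{periodic}, the map $x\mapsto px$ has only finitely many
periodic points. But every element of order prime to $p$ is periodic, and
by divisibility one element of prime order $q\ne p$ would give infinitely
many of $q$-power order. So $G$ is a divisible abelian $p$-group, that
is, a direct sum of Pr\"ufer $p$-groups. The sum is finite because $G$
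has finitely many elements of order $p$.
\end{proof}

\begin{restated}
No minimal field is almost linear.
\end{restated}

\begin{proof}
If $K$ is an almost linear minimal field, then $K^\times$ with the
induced structure is an almost linear minimal group. By Theorem
\ref{groups} it is a $p$-group for some prime $p$. In particular it is
torsion, so $K$ is an infinite algebraic extension of a finite field.
Choose subfields $\mathbb F_r\subset\mathbb F_{r^\ell}$ of $K$ with
$r-1>p$ and $\ell$ prime. Both $r-1$ and the larger number
$$s=\frac{r^\ell-1}{r-1}=1+r+\dots+r^{\ell-1}$$
are powers of $p$. So $p^2$ divides $r-1$, which divides $s$. Since
$s\equiv\ell\pmod{r-1}$, it follows that $p^2$ divides the prime $\ell$,
which is absurd.
\end{proof}

\end{document}
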